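# The optimal size of symbolic models for nonlinear time-delay systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pola, Pepe, Di Benedetto and Tabuada showed that incrementally stable time-delay systems admit finite ε-bisimilar models. We determine how large such models have to be. Consider an exponentially incrementally stable Lipschitz system with $m$ inputs, delay $\Delta$ and any sampling time $\tau$. We construct a deterministic ε-bisimilar model with at most
$$\exp\Big[\Big(\frac{m\Delta}{2\tau}+o(1)\Big)\frac{\log^2(1/\varepsilon)}{\log\log(1/\varepsilon)}\Big]$$
states. The best earlier constructions give $\exp[O(\log^2(1/\varepsilon))]$. We also prove a lower bound with the same constant, valid for all finite models. It holds for every stable scalar linear equation with one nonzero delayed term, and for every nondegenerate analytic system whose delays and sampling time are commensurate.

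## 1. Setting and previous results

Vectors carry the maximum norm $|\cdot|$. Fix $\Delta,\tau>0$. Let $\mathcal C=C([-\Delta,0];\mathbb R^n)$ with the supremum norm $\|\cdot\|$, and write $x_t(s)=x(t+s)$. We study
$$\dot x(t)=f(x_t,u(t)),\qquad x_0=\xi_0\in\mathcal C. \tag{1}$$
The input is constant on each interval $[k\tau,(k+1)\tau)$ and takes values in a nonempty bounded set $U\subset\mathbb R^m$. The input delay allowed in [1] plays no role here, because transitions are labelled by the input value that acts during the sampling interval.

We assume that (1) has a unique solution on $[0,\infty)$ for each such input. Let $\mathcal S$ be the set of all segments $x_t$, $t\ge0$, of these solutions. Let $R\subset\mathcal S$ be the set of segments at the times $0,\tau,2\tau,\dots$. Our standing hypothesis is:

**(H)** There are $B,\kappa\ge1$ such that, for all $\phi,\psi\in\mathcal S$ and $u,v\in U$,
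$$\|\phi\|\le B,\qquad |f(\phi,u)-f(\psi,v)|\le\kappa(\|\phi-\psi\|+|u-v|).$$

Let $F_u:R\to R$ be the time-$\tau$ map with constant input $u$. For a word $w$ over $U$, let $F_w$ be the composition obtained by applying its letters in order. The sampled system $T_\tau$ has initial state $\xi_0$, transitions $\phi\to F_u\phi$, and the state itself as output.

A finite transition system with outputs in $\mathcal C$ is *ε-bisimilar* to $T_\tau$ [1, 9] if there is a relation between their states such that:

- the initial states are related;
- related states have outputs at distance at most $\varepsilon$;
- every transition from either of two related states is matched by a transition from the other, with related successors.

Let $N(\varepsilon)$ be the least number of states of such a finite system.

As in [1], system (1) is *δ-ISS* if it is forward complete and there are $\beta\in\mathcal{KL}$ and $\gamma\in\mathcal K$ with
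$$\|x_t(\phi,u)-x_t(\psi,v)\|\le\beta(\|\phi-\psi\|,t)+\gamma(\|u-v\|_\infty) \tag{2}$$
on an invariant state space containing $0$ and $\xi_0$. Whenever we use this term we include the conventions of [1]: $f$ is Lipschitz on bounded sets, $f(0,0)=0$, and $U$ is a compact box with nonempty interior that contains $0$. Comparison with the zero solution then gives (H). The system is *exponentially* δ-ISS if $\beta(s,t)=Cse^{-\lambda t}$ for some $C,\lambda>0$.

### Previous results

Write $L=\log(1/\varepsilon)$. The size estimates below come from counting the states of each construction for an exponentially δ-ISS system with linear gain $\gamma$.

1. **Spline models.** The main theorem of [1] gives a finite ε-bisimilar model for a δ-ISS system with bounded state and input sets. It also assumes that $f$ is Fréchet differentiable, that $\xi_0$ is piecewise $C^2$ with a prescribed bound, that $\tau>2\Delta$ and $\beta(\varepsilon,\tau)<\varepsilon$, and that further inequalities involving $\beta$ and $\gamma$ hold. Its state count gives $\log N(\varepsilon)=O(\varepsilon^{-1/2}L)$. The method was extended to time-varying delays in [2].

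2. **Input-word models.** Girard [3] constructed abstractions of incrementally stable finite- and infinite-dimensional systems without discretizing the state space. Jagtap and Zamani [4] developed this approach for retarded jump-diffusion systems. The states are words of quantized inputs, so the regularity needed for splines is avoided. Words of length about $L/(\lambda\tau)$ over a grid of mesh comparable to $\varepsilon$ give
$$\log N(\varepsilon)\le\Big(\frac m{\lambda\tau}+o(1)\Big)L^2 .$$

The second is the best bound I know of. The general Chepyzhov–Vishik estimate for the entropy of uniform attractors [5, 6] also gives $O(L^2)$ for sampled inputs. I know of no earlier matching lower bound for delay systems.

## 2. Results

For small $\varepsilon>0$ put
$$\alpha=\frac\tau\Delta,\qquad \Psi(\varepsilon)=\frac{m\Delta}{2\tau}\cdot\frac{L^2}{\log L-\log\log L}.$$
We use two stability conditions, both imposed only on the reachable set.

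**(F)** $\ \omega(k):=\sup_{w\in U^k}\operatorname{diam}F_w(R)\to0$ as $k\to\infty$.

**(E)** There are $C_*\ge1$ and $\rho\in(0,1)$ such that $\|F_w\phi-F_w\psi\|\le C_*\rho^{|w|}\|\phi-\psi\|$ for all words $w$ and all $\phi,\psi\in R$.

Every δ-ISS system satisfies (F), since $\omega(k)\le\beta(2B,k\tau)$. Every exponentially δ-ISS system satisfies (E). Under (H), condition (E) implies (F).

Call $\eta>0$ *ε-admissible* if the following holds. Whenever $u_k\in U$ and $\psi_k\in R$ satisfy
$$\psi_0=\xi_0,\qquad \|\psi_{k+1}-F_{u_k}\psi_k\|\le\eta\quad(k\ge0), \tag{3}$$
we have $\|\psi_k-F_{u_0\cdots u_{k-1}}\xi_0\|\le\varepsilon$ for all $k$. Any smaller positive number is then also ε-admissible.

**Theorem A (construction).** Assume (H) and (F), and let $\tau>0$ be arbitrary. For every $\varepsilon>0$ there is an ε-admissible $\eta$. For each such $\eta$, the algorithm of Section 4 terminates and returns a deterministic finite model that is ε-bisimilar to $T_\tau$. Its state set $Q$ satisfies
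$$\log|Q|\le\Big(1+\frac{C}{\log\log(1/\eta)}\Big)\Psi(\eta)\qquad(\eta\le\eta_0), \tag{4}$$
where $C$ and $\eta_0$ depend only on $n,m,\Delta,\tau,B,\kappa,U$. Moreover:

1. If the system is δ-ISS and $\beta(\varepsilon,\tau)<\varepsilon$, one can take $\eta=\varepsilon-\beta(\varepsilon,\tau)$.
2. Under (E), one can take $\eta=(1-\rho)\varepsilon/C_*$, and therefore
$$\log N(\varepsilon)\le\big(1+O(1/\log L)\big)\Psi(\varepsilon).$$

Part 1 covers every case of the main theorem of [1] with $\Delta>0$. It replaces the count $\exp[O(\eta^{-1/2}\log(1/\eta))]$ of that construction by (4). Part 2 improves the exponent of the input-word constructions by a factor of order $\log L$.

**Theorem B (optimality).** Suppose that (1) is δ-ISS, with any initial state $\xi_0$.

**(a)** Suppose $n=m$ and the system is
$$\dot x_i(t)=a_ix_i(t)+b_ix_i(t-\Delta)+u_i(t),\qquad b_i\neq0,\quad i=1,\dots,m.$$
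Then for every $\tau>0$,
$$\log N(\varepsilon)\ge\big(1-O(1/\log L)\big)\Psi(\varepsilon).$$

**(b)** Suppose $\tau=ph$ and $\Delta=qh$, with $h>0$ and positive integers $p,q$, and the system is
$$\dot x(t)=g\big(x(t),x(t-h),\dots,x(t-qh),u(t)\big).$$
Assume that $g(y_0,\dots,y_q,u)$ is real-analytic near the origin, that $\partial_{y_q}g(0)$ is invertible, and that $\partial_ug(0)$ has rank $m$. Then
$$\log N(\varepsilon)\ge(1-o(1))\Psi(\varepsilon).$$

**Corollary.** For every exponentially δ-ISS system of type (a) or (b),
$$\lim_{\varepsilon\to0}\ \frac{\log\log(1/\varepsilon)}{\log^2(1/\varepsilon)}\,\log N(\varepsilon)=\frac{m\Delta}{2\tau}.$$
For type (a), more precisely,
$$\log N(\varepsilon)=\frac{m\Delta}{2\tau}\cdot\frac{L^2}{\log L-\log\log L+O(1)}.$$

Systems of type (a) with $a_i+|b_i|<0$ are exponentially δ-ISS for every $\Delta$, by Halanay's inequality. So Theorem A(2) is sharp for every $m,\Delta,\tau$. The leading constant does not depend on the state dimension, the Lipschitz constant or the decay rate. Even the equation $\dot x=-2x(t)+x(t-1)+u$, $|u|\le1$, has no models of size polynomial in $1/\varepsilon$.

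In view of [3, 4], I do not claim mere existence of finite models as new. The new results are the size bound and the matching lower bounds.

## 3. The entropy of the reachable set

Let $\operatorname{Cov}(\varepsilon)$ be the least number of sets of diameter at most $\varepsilon$ that cover $R$. The following estimate uses no stability assumption.

**Proposition 1.** Under (H), $\ \log\operatorname{Cov}(\varepsilon)\le\Psi(\varepsilon)+O(L^2/\log^2L)$ as $\varepsilon\to0$.

The proof refines a covering repeatedly, using the fact that differences of solutions become smoother. This device comes from attractor theory [5, 6], where the refinement ratio is a fixed constant. Here the ratio grows with $L$, and older inputs are recorded with geometrically decreasing accuracy.

**Lemma 2.** Let $z$ be continuous on $[t-\Delta,t+T]$ and absolutely continuous on $[t,t+T]$. Suppose that $\|z_t\|\le\delta$ and that $|\dot z(s)|\le\kappa(\|z_s\|+\delta)$ almost everywhere on $[t,t+T]$. Then on that interval
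$$\|z_s\|+\delta\le2\delta e^{\kappa T},\qquad |\dot z(s)|\le2\kappa\delta e^{\kappa T}\ \text{ a.e.}$$

*Proof.* The function $y(s)=\|z_s\|+\delta$ satisfies $y(s)\le2\delta+\kappa\int_t^sy$. Apply Gronwall's inequality. ∎

In particular, with $\Lambda=2e^{\kappa\tau}$,
$$\|F_u\phi-F_v\psi\|\le\Lambda\max\{\|\phi-\psi\|,|u-v|\}\qquad(\phi,\psi\in R,\ u,v\in U). \tag{5}$$

Put $A=2\kappa e^{\kappa\Delta}$. Let $\mathcal B$ be the set of $A$-Lipschitz functions $\phi\in\mathcal C$ with $\|\phi\|\le A$. For $T=\Delta$, Lemma 2 gives $z_{t+\Delta}\in\delta\mathcal B$.

**Lemma 3** (Kolmogorov–Tikhomirov [7]). There is a constant $C_0$ such that, for each real $M\ge1$, the set $\mathcal B$ has a partition into at most $e^{C_0M}$ sets of diameter at most $1/M$.

*Proof.* Divide $[-\Delta,0]$ into $\lceil4AM\Delta\rceil$ equal intervals. At each node, record the integer part of each coordinate of $4M\phi$. Consecutive recorded integers differ by at most one. Hence there are at most $\big((8AM+2)3^{\lceil4AM\Delta\rceil}\big)^n$ records. Two functions with the same record differ by at most $1/(4M)$ at the nodes, and so by at most $3/(4M)$ everywhere. ∎

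*Proof of Proposition 1.* For small $\varepsilon$ set
$$M=\frac L{\log L},\qquad J=\Big\lceil\frac{\log(2B/\varepsilon)}{\log M}\Big\rceil,\qquad K=\lceil J/\alpha\rceil,\qquad\delta_j=\varepsilon M^j .$$
Then $\delta_J\ge2B$ and $K\tau\ge J\Delta$. Both $J$ and $K$ are $O(L/\log L)$.

A *history* is an input word of some length $k\ge0$ together with its solution from $\xi_0$, shifted in time so that it ends at time $0$. Extend the solution to the left of $-k\tau-\Delta$ by the constant $\xi_0(-\Delta)$. Number the inputs backwards, so that $u_i$ acts on $[-(i+1)\tau,-i\tau)$. The *type* of the history is $\min(k,K)$. The set $R$ consists of the terminal segments of all histories.

*Step 1: record the inputs.* Since $U$ is bounded, for every $\delta>0$ it has a partition into at most $C_U\max(1,\delta^{-m})$ sets of diameter at most $\delta$, where $C_U\ge1$ is a constant. For each $0\le i<K$, fix such a partition with $\delta=\varepsilon M^{\alpha i}$.

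Put two histories in the same cell if they have the same type and, for each $i$ less than that type, their inputs $u_i$ lie in the same member of the $i$th partition. Call the resulting partition of histories $\mathcal P_J$. Then
$$\log|\mathcal P_J|\le\log(K+1)+K\log C_U+m\sum_{i\ge0}(L-\alpha i\log M)_+\le\frac{mL^2}{2\alpha\log M}+O(L). \tag{6}$$

Let $x,y$ be solutions in the same cell, and put $z=x-y$. We claim that for $1\le j\le J$,
$$|\dot z(s)|\le\kappa(\|z_s\|+\delta_j)\quad\text{for a.e. }s\in[-j\Delta,-(j-1)\Delta]. \tag{7}$$
If the common type is $k<K$, then $z$ vanishes on $(-\infty,-k\tau]$, and (7) is trivial there. In all other cases, $s\in[-(i+1)\tau,-i\tau)$ for some $i$ less than the type. Then $i\tau<j\Delta$, so the two inputs differ by at most $\varepsilon M^{\alpha i}\le\delta_j$. Now (H) gives (7).

*Step 2: refine once per delay interval.* We construct successive refinements $\mathcal P_J,\mathcal P_{J-1},\dots,\mathcal P_0$ such that
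$$\|x_{-j\Delta}-y_{-j\Delta}\|\le\delta_j\quad\text{whenever $x,y$ lie in one cell of }\mathcal P_j. \tag{8}$$
For $j=J$, this holds because $\delta_J\ge2B$.

Suppose (8) holds for some $j\ge1$. Choose a reference history $x^*$ in each cell of $\mathcal P_j$. By (7), (8) and Lemma 2, every $x$ in that cell satisfies
$$\delta_j^{-1}(x-x^*)_{-(j-1)\Delta}\in\mathcal B.$$
Split the cell according to the member of the partition of Lemma 3 that contains this function. There are at most $e^{C_0M}$ subcells. Within a subcell, the segments at time $-(j-1)\Delta$ differ by at most $\delta_j/M=\delta_{j-1}$. This defines $\mathcal P_{j-1}$.

*Step 3: count.* By (8) with $j=0$, and by (6),
$$\log\operatorname{Cov}(\varepsilon)\le\log|\mathcal P_0|\le\frac{mL^2}{2\alpha\log M}+O(L)+C_0MJ .$$
The first term on the right is $\Psi(\varepsilon)$, and $MJ=O(L^2/\log^2L)$. ∎

## 4. Proof of Theorem A

### Admissible tolerances

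Let $(\psi_k)$ satisfy (3). Write $w(l,k)=u_l\cdots u_{k-1}$ and $\phi_k=F_{w(0,k)}\xi_0$. For $0\le l\le k$, telescoping gives
$$\|\psi_k-F_{w(l,k)}\psi_l\|\le\sum_{i=l}^{k-1}\big\|F_{w(i+1,k)}\psi_{i+1}-F_{w(i+1,k)}(F_{u_i}\psi_i)\big\|. \tag{9}$$

*Under (F).* Choose $k_0\ge1$ with $\omega(k_0)\le\varepsilon/2$, and put $\eta=\varepsilon/(2k_0\Lambda^{k_0})$. By (5), the right side of (9) is at most $\varepsilon/2$ when $k-l\le k_0$. If $k\le k_0$, take $l=0$. If $k>k_0$, take $l=k-k_0$; then $F_{w(l,k)}\psi_l$ and $\phi_k$ both lie in $F_{w(l,k)}(R)$, which has diameter at most $\varepsilon/2$. In both cases $\|\psi_k-\phi_k\|\le\varepsilon$.

*In part 1.* If $\|\psi_k-\phi_k\|\le\varepsilon$, then (2) gives $\|\psi_{k+1}-\phi_{k+1}\|\le\eta+\beta(\varepsilon,\tau)=\varepsilon$. Admissibility follows by induction.

*Under (E).* Inequality (9) with $l=0$ gives $\|\psi_k-\phi_k\|\le C_*\eta/(1-\rho)=\varepsilon$.

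### The algorithm

As in [1], we explore forward from the initial state and take the one-step map as given. Instead of rounding to a spline lattice, we round to states that have already been found.

Choose a finite set $V\subset U$, of size $O(1+\eta^{-m})$, such that each point of $U$ is within $\eta/(2\Lambda)$ of $V$. Start with $Q=\{\xi_0\}$. While some pair $(\psi,v)\in Q\times V$ is unprocessed, do the following.

1. Compute $F_v\psi$.
2. If some $\psi'\in Q$ satisfies $\|\psi'-F_v\psi\|\le\eta/2$, choose one and set $G(\psi,v)=\psi'$.
3. Otherwise add $F_v\psi$ to $Q$ and set $G(\psi,v)=F_v\psi$.

The model has states $Q$, initial state $\xi_0$, labels $V$ and transition function $G$. The output of a state is the state itself.

*Size.* At every stage $Q\subset R$, and distinct elements of $Q$ are more than $\eta/2$ apart. Thus $|Q|\le\operatorname{Cov}(\eta/2)<\infty$, and the algorithm stops after $|Q||V|$ integrations. Multiplying $\eta$ by a fixed positive constant changes $\Psi(\eta)$ by a factor $1+O(1/\log(1/\eta))$. So Proposition 1 gives (4), and also the estimate in part 2.

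*Bisimilarity.* Relate $\phi_k$ to $\psi_k$ whenever they are the endpoints of finite sequences with
$$\phi_0=\psi_0=\xi_0,\qquad\phi_{i+1}=F_{u_i}\phi_i,\qquad\psi_{i+1}=G(\psi_i,v_i),\qquad|u_i-v_i|\le\frac\eta{2\Lambda}.$$
The initial states are related. By (5) and the construction,
$$\|\psi_{i+1}-F_{u_i}\psi_i\|\le\|\psi_{i+1}-F_{v_i}\psi_i\|+\|F_{v_i}\psi_i-F_{u_i}\psi_i\|\le\eta.$$
A finite sequence of this kind extends by exact transitions to one satisfying (3). Admissibility therefore gives $\|\phi_k-\psi_k\|\le\varepsilon$.

A concrete transition with input $u$ is matched by any $v\in V$ within $\eta/(2\Lambda)$ of $u$. A model transition with label $v$ is matched by $u=v$. In each case the successors are related by definition. This proves Theorem A. ∎

## 5. Proof of Theorem B

### 5.1 Reduction to an inverse inequality

For $\mathbf u=(u_0,\dots,u_{K-1})\in U^K$, let $\Phi_K(\mathbf u)$ be the state reached from the zero function by applying $u_{K-1},\dots,u_0$ in this order. Thus $u_0$ is the most recent input.

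Each $\Phi_K(\mathbf u)$ lies in the closure $\overline R$. Indeed, start from $\xi_0$, apply the zero input for $j$ periods, and then apply $u_{K-1},\dots,u_0$. By (2), the result is within $\beta(\|\xi_0\|,(j+K)\tau)$ of $\Phi_K(\mathbf u)$, and this bound tends to $0$ as $j\to\infty$.

**Lemma 4.** Let $W\subset U$ be a closed axis-parallel cube of side $c>0$, and let $\theta\in(0,1]$ and $C\ge1$. Suppose that for all large $K$ and all $\mathbf u,\mathbf u'\in W^K$,
$$|u_k-u_k'|\le C^KK^{\alpha k}\,\|\Phi_K(\mathbf u)-\Phi_K(\mathbf u')\|^\theta\qquad(0\le k<K). \tag{10}$$
Then $\log N(\varepsilon)\ge\theta^2\Psi(\varepsilon)-O(L^2/\log^2L)$.

*Proof.* Take any finite ε-bisimilar model. By induction along trajectories, every point of $R$ is related to a state of the model. So the closed ε-balls about its finitely many outputs cover $R$, and hence $\overline R$. Consequently, $N(\varepsilon)$ is at least the size of any subset of $\overline R$ whose points are pairwise at least $3\varepsilon$ apart.

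Let $u_k$ range over a grid in $W$ of mesh $d_k=C^KK^{\alpha k}(3\varepsilon)^\theta$. This grid has $(\lfloor c/d_k\rfloor+1)^m\ge(c/d_k)^m$ points. By (10), distinct grid words have images under $\Phi_K$ at least $3\varepsilon$ apart. Therefore
$$\log N(\varepsilon)\ge m\sum_{k<K}\log\frac c{d_k}\ge m\Big(\theta KL-\frac\alpha2K^2\log K\Big)-O(K^2).$$

Put $D=\log L-\log\log L$ and choose $K=\lfloor\theta L/(\alpha D)\rfloor$. Then $K\asymp L/\log L$, so $\log K=D+O(1)$. Completing the square gives
$$\theta KL-\frac\alpha2K^2D\ge\frac{\theta^2L^2}{2\alpha D}-\frac{\alpha D}2 .$$
Since $\Psi(\varepsilon)=mL^2/(2\alpha D)$ and $K^2=O(L^2/\log^2L)$, the lemma follows. ∎

### 5.2 Linear equations with any sampling time

We prove (10) with $\theta=1$. The coordinates are decoupled, so it suffices to treat
$$\dot z(t)=az(t)+bz(t-\Delta)+v(t),\qquad z_0=0,\qquad b\ne0 .$$
Here $z$ is the difference of the two solutions, and the input values are $v_k=u_k-u_k'$.

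*Step 1: characteristic roots.* The substitution $w=(\lambda-a)\Delta$ turns the characteristic equation $\lambda=a+be^{-\lambda\Delta}$ into $we^w=c_0$, where $c_0=b\Delta e^{-a\Delta}\ne0$. For large real $s$, put
$$w(s)=-s+i\sqrt{c_0^2e^{2s}-s^2}.$$
Then $|w(s)|=|c_0|e^s$ and $w(s)e^{w(s)}=|c_0|e^{i\Theta(s)}$, where
$$\Theta(s)=\sqrt{c_0^2e^{2s}-s^2}+\arccos\big(-se^{-s}/|c_0|\big).$$
Both $\Theta(s)$ and $\Theta'(s)$ are asymptotic to $|c_0|e^s$. For each large integer $j$ there is therefore a unique large $s_j$ with $\Theta(s_j)=2\pi j+\arg c_0$. We have $|c_0|e^{s_j}\sim2\pi j$, and the mean value theorem gives $s_{j+1}-s_j\sim1/j$.

Thus $\lambda_j=a+w(s_j)/\Delta$ is a characteristic root, with $|\lambda_j|=O(j)$ and $|e^{-\lambda_j\Delta}|=O(j)$. Put $\mu_j=e^{\lambda_j\tau}$. Since $|\mu_j|=e^{a\tau-\alpha s_j}$, there is $c_1>0$ with
$$|\mu_j|\sim c_1j^{-\alpha},\qquad|\mu_j|-|\mu_{j+1}|\sim\alpha c_1j^{-\alpha-1}. \tag{11}$$

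*Step 2: the terminal state controls values of a polynomial.* For a characteristic root $\lambda$, consider the classical spectral functional [8]
$$\ell_\lambda(\phi)=\phi(0)+b\int_{-\Delta}^0e^{-\lambda(s+\Delta)}\phi(s)\,ds .$$
Then $\ell_\lambda(z_t)=z(t)+b\int_{t-\Delta}^te^{\lambda(t-s-\Delta)}z(s)\,ds$. Differentiating and using the characteristic equation gives
$$\frac d{dt}\ell_\lambda(z_t)=\lambda\,\ell_\lambda(z_t)+v(t).$$
Since $z_0=0$, integration yields
$$\ell_{\lambda_j}(z_{K\tau})=\frac{\mu_j-1}{\lambda_j}P(\mu_j),\qquad P(\mu):=\sum_{k=0}^{K-1}v_k\mu^k .$$
By Step 1, $\|\ell_{\lambda_j}\|=O(j)$, $|\lambda_j|=O(j)$ and $\mu_j\to0$. So for large $K$,
$$|P(\mu_j)|\le C_1K^2\|z_{K\tau}\|\qquad(K<j\le2K). \tag{12}$$

*Step 3: interpolation.* Put $\nu_j=K^\alpha\mu_j$ for $K<j\le2K$. By (11), there are constants $C_2,c_2>0$, independent of $K$, with
$$|\nu_j|\le C_2,\qquad|\nu_l-\nu_j|\ge\big||\nu_l|-|\nu_j|\big|\ge c_2|l-j|/K .$$
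Lagrange's formula at these $K$ nodes reads
$$\sum_{k<K}v_kK^{-\alpha k}\nu^k=\sum_{j=K+1}^{2K}P(\mu_j)\prod_{l\ne j}\frac{\nu-\nu_l}{\nu_j-\nu_l}.$$
Each coefficient of $\prod_{l\ne j}(\nu-\nu_l)$ has modulus at most $(1+C_2)^{K-1}$. The denominators satisfy
$$\prod_{l\ne j}|\nu_j-\nu_l|\ge\Big(\frac{c_2}K\Big)^{K-1}(j-K-1)!\,(2K-j)!\ge\Big(\frac{c_2}2\Big)^{K-1}\frac{(K-1)!}{K^{K-1}}\ge\Big(\frac{c_2}2\Big)^{K-1}e^{-K}.$$
Comparing coefficients and using (12), we obtain $|v_k|K^{-\alpha k}\le C^K\|z_{K\tau}\|$ for a constant $C$. This is (10) with $\theta=1$. Lemma 4 now proves Theorem B(a). ∎

### 5.3 Analytic nonlinear systems

We prove (10) for each fixed $\theta\in(0,1)$. The idea is to solve the equation backwards in time. Going back by one delay costs one derivative, and each derivative costs a factor $O(K)$. All constants below are independent of $K$ and of the input words.

*Step 1: local inversion.* Choose $r\in(0,\frac12]$ so that $g$ is holomorphic near the closed complex polydisc of radius $r$ about the origin. Let $\Gamma>0$ bound $|g|$ on that polydisc.

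Take two points of the polydisc. Denote their difference by $(\zeta_0,\dots,\zeta_q,v)$, and the difference of their $g$-values by $\chi$. Then $\chi$ differs from $Dg(0)(\zeta_0,\dots,\zeta_q,v)$ by at most $\vartheta(r)\big(\sum_l|\zeta_l|+|v|\big)$, where $\vartheta(r)\to0$ as $r\to0$. Both $\partial_{y_q}g(0)$ and $\partial_ug(0)$ are injective. So, after fixing $r$ small enough, we have
$$|\zeta_q|\le C_1\Big(|\chi|+\sum_{l<q}|\zeta_l|+|v|\Big), \tag{13}$$
$$|v|\le C_1\Big(|\chi|+\sum_{l\le q}|\zeta_l|\Big). \tag{14}$$

Choose $r'\in(0,r]$ with $\gamma(r')\le r/2$, and a cube $W\subset U$ on which $|u|\le r'$. By (2), solutions that start from zero with inputs in $W$ satisfy $|x(t)|\le r/2$.

*Step 2: uniform analytic continuation.* Let $x$ be the solution from zero for $\mathbf u\in W^K$, extended by zero to all negative times. Cut it into the pieces
$$X_i(s)=x\big(K\tau-(i+1)h+s\big),\qquad s\in[0,h],\quad i\ge0.$$
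Then $X_i=0$ for $i\ge pK$, and $X_{i+1}(h)=X_i(0)$ for all $i$. For $i<pK$,
$$X_i'=g\big(X_i,X_{i+1},\dots,X_{i+q},u_{\lfloor i/p\rfloor}\big). \tag{15}$$
The pieces $X_0,\dots,X_{q-1}$ make up $\Phi_K(\mathbf u)$.

Write $\Omega(\sigma)=\{s\in\mathbb C:\operatorname{dist}(s,[0,h])<\sigma\}$, and put $\sigma_*=r/(2\Gamma)$. We claim that every $X_i$ extends holomorphically to $\Omega(\sigma_*)$ with $|X_i|\le r$, and that (15) holds there.

Use downward induction on $i$; the case $i\ge pK$ is trivial. For $s_0\in[0,h]$, solve (15) for $X_i$ by Picard iteration on the disc $|s-s_0|<\sigma_*$, with value $X_i(s_0)$ at the centre. The iterates are holomorphic and stay within $\Gamma\sigma_*=r/2$ of $X_i(s_0)$, so they are bounded by $r$. They converge uniformly because $g$ is Lipschitz on the polydisc. By uniqueness, the limit agrees with $X_i$ at the points of $[0,h]$ in the disc. If two such discs meet, their intersection is connected and contains a subinterval of $[0,h]$. The local extensions therefore agree, which proves the claim.

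Now take two words $\mathbf u,\mathbf u'\in W^K$. Let $Z_i$ be the difference of their $i$th pieces, and put
$$v_i=u_{\lfloor i/p\rfloor}-u'_{\lfloor i/p\rfloor}\quad(i<pK),\qquad v_i=0\quad(i\ge pK).$$
Since $g(0)=0$, equation (15) also holds for $i\ge pK$ with zero input. Hence (13) and (14) apply for every $i\ge0$ and $s\in\Omega(\sigma_*)$, with $\chi=Z_i'(s)$, $\zeta_l=Z_{i+l}(s)$ and $v=v_i$.

*Step 3: from the real interval to a complex neighbourhood.* Put $d=\|\Phi_K(\mathbf u)-\Phi_K(\mathbf u')\|$, so that $d\le1$. For $i<q$ we have $|Z_i|\le d$ on $[0,h]$, and $|Z_i|\le2r\le1$ on $\Omega(\sigma_*)$.

The map $E(w)=\frac h2+\frac h4(w+w^{-1})$ sends the unit circle onto $[0,h]$. Choose $\varrho>1$ so that $E$ maps the annulus $1\le|w|\le\varrho$ into $\Omega(\sigma_*)$. Hadamard's three-circles theorem, applied to each coordinate of $Z_i\circ E$, gives
$$|Z_i(E(w))|\le d^\theta\qquad(1\le|w|\le\varrho^{1-\theta}).$$
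The image of this smaller annulus is a filled ellipse with foci $0$ and $h$. It contains $\Omega(\sigma)$ for some $\sigma\in(0,\sigma_*]$ that depends on $\theta$ but not on $K$. Thus
$$\sup_{\Omega(\sigma)}|Z_i|\le d^\theta\qquad(0\le i<q). \tag{16}$$

*Step 4: backward recursion.* For $0\le j\le pK$ define
$$\Omega_j=\Omega\Big(\sigma\big(1-\tfrac j{2pK}\big)\Big),\qquad a_i=\sup_{\Omega_j}|Z_i|\ \text{ if }\lfloor i/q\rfloor=j,\qquad A_j=\max_{\lfloor i/q\rfloor=j}a_i .$$
Let $\lfloor i/q\rfloor=j<pK$. Cauchy's estimate gives $|Z_i'|\le(2pK/\sigma)\,a_i$ on $\Omega_{j+1}$.

Apply (14) at $s=h$, and use the matching condition $Z_{i+q}(h)=Z_{i+q-1}(0)$. This gives
$$|v_i|\le C_2\Big(Ka_i+\sum_{l<q}a_{i+l}\Big).$$
For $l<q$ we have $|Z_{i+l}|\le a_{i+l}$ on $\Omega_{j+1}$. Applying (13) on $\Omega_{j+1}$ and inserting the bound for $v_i$, we get
$$|v_i|+a_{i+q}\le C_3\Big(Ka_i+\sum_{l<q}a_{i+l}\Big),\qquad C_3\ge1 .$$

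Use this inequality successively for $i=jq+l$, with $l=0,\dots,q-1$. The factor $K$ multiplies only $a_i$, which is at most $A_j$. Induction on $l$ therefore gives
$$|v_{jq+l}|+a_{(j+1)q+l}\le\big((q+1)C_3\big)^{l+1}KA_j .$$
Put $C_4=((q+1)C_3)^q$. We have shown that $A_{j+1}\le C_4KA_j$, and that $|v_i|\le C_4KA_j$ when $\lfloor i/q\rfloor=j$. By (16), $A_0\le d^\theta$.

Finally take $i=pk$ with $0\le k<K$, and recall that $p/q=\alpha$. For a suitable constant $C$,
$$|u_k-u_k'|\le(C_4K)^{\alpha k+1}d^\theta\le C^KK^{\alpha k}d^\theta .$$
This is (10). Lemma 4 gives $\liminf_{\varepsilon\to0}\log N(\varepsilon)/\Psi(\varepsilon)\ge\theta^2$. Letting $\theta\to1$ proves Theorem B(b). ∎

The Corollary follows by combining Theorem A(2) with Theorem B.

## 6. Scope of the results

**Some decay rate is needed in Theorem A(2).** Under δ-ISS alone, (4) holds, but $\Psi(\eta)$ cannot be replaced by $\Psi(\varepsilon)$.

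To see this, consider $\dot x=-g(x(t))$ with $\xi_0\equiv1$. Take $g$ smooth, odd, strictly increasing, convex on $[0,\infty)$, and equal to $e^{-1/x}$ for small $x>0$. This system is δ-ISS, because $g(x)-g(y)\ge g((x-y)/2)$ for $x>y$. It has a single trajectory from $\xi_0$, which decreases to zero.

An ε-bisimilar model with $N$ states has a path that reaches a state on a cycle after $k<N$ steps. The path that then follows the cycle forever must stay ε-close to the trajectory. So the output of that state has norm at most $\varepsilon$, and hence $x(k\tau)\le2\varepsilon$. The trajectory needs time at least $\varepsilon/g(3\varepsilon)$ to pass from $3\varepsilon$ to $2\varepsilon$. Thus, for small $\varepsilon$,
$$N(\varepsilon)\ge\tau^{-1}\varepsilon\,e^{1/(3\varepsilon)}.$$

**Some nondegeneracy is needed in Theorem B.** A general $f$ need not depend on the input or on the delayed state at all. Theorem B shows that the upper bound is optimal over the whole exponentially stable class, for every $m,\Delta,\tau$, and that it is attained by each exponentially δ-ISS system of type (a) or (b). I do not claim the exact asymptotics for other individual systems, such as nonlinear systems with $\tau/\Delta$ irrational.
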